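\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{result}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\tA}{\tilde{\mathcal A}}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Weakly coupled Hamilton-Jacobi systems\\ without $C^1$ critical subsolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the critical subsolutions of
\[
H_i(x,Du_i(x))+\sum_{j=1}^m b_{ij}\bigl(u_i(x)-u_j(x)\bigr)=c,\qquad i\in\{1,\dots,m\},
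\]
where the $H_i$ are Tonelli Hamiltonians on a closed manifold. For $m=1$, Fathi and Siconolfi proved that a $C^1$ critical subsolution exists, and Mather proved that minimizing measures are supported on a Lipschitz graph. We show that both theorems fail for systems, on every closed manifold, for every $m\geq2$ and every irreducible coupling, and for an open set of mechanical potentials. We then determine what remains true. There is a critical subsolution whose components are singular only where those of all critical subsolutions are singular. Every Mather measure lies on $O(1/s)$-Lipschitz graphs, up to a mass $O(s)$. For two equations on the circle, the Fathi-Siconolfi theorem holds whenever the Aubry set is not the whole circle.
\end{abstract}

\section{Introduction and main results}

This paper concerns the regularity part of weak KAM theory for weakly coupled systems. Let $M$ be a closed, connected, smooth Riemannian manifold with distance $d$, and let $m\geq 2$. We consider
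\begin{equation}\label{E}
H_i(x,Du_i(x))+(Bu)_i(x)=c,\qquad x\in M,\ i\in\{1,\dots,m\},
\end{equation}
where $u=(u_1,\dots,u_m)$ and $(Bu)_i:=\sum_j b_{ij}(u_i-u_j)$. The following assumptions are always in force.
\begin{itemize}
\item[\textbf{(H1)}] Each $H_i:T^*M\to\R$ is of class $C^2$ and superlinear in $p$, and $\partial^2_{pp}H_i$ is positive definite.
\item[\textbf{(H2)}] The $b_{ij}$ are nonnegative constants, $b_{ii}=0$, and the matrix $(b_{ij})$ is irreducible.
\end{itemize}
We put $\lambda_i:=\sum_jb_{ij}>0$ and $\Lambda:=\max_i\lambda_i$. The Lagrangian of $H_i$ is $L_i$, and $\mathcal L_i(x,v):=(x,\partial_vL_i(x,v))$ is the Legendre transform. The Clarke gradient of a Lipschitz function $\varphi$ is written $\partial\varphi$, see \cite{Cl}.

\begin{definition}[Critical subsolutions and Aubry set]
A subsolution at level $a$ is a Lipschitz map $u:M\to\R^m$ with $H_i(x,Du_i)+(Bu)_i\leq a$ almost everywhere, for all $i$. The critical value $c$ is the least level at which a subsolution exists. Subsolutions at level $c$ are called critical, and their set is denoted by $\cS$. We say that $u\in\cS$ is strict at $y$ in the $i$th equation if $H_i(x,Du_i)+(Bu)_i\leq c-\delta$ almost everywhere near $y$, for some $\delta>0$. The Aubry set $\A$ consists of the points at which no $u\in\cS$ is strict in any equation.
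\end{definition}

These subsolutions are exactly the viscosity subsolutions, and $c$ is the only constant for which (\ref{E}) has viscosity solutions, see \cite{DZ1}.

\begin{definition}[Mather measures, cf.\ \cite{DZ2}]
Let $\mu=(\mu_1,\dots,\mu_m)$ be nonnegative Borel measures on $TM$ whose masses add up to one, with $L_i\in L^1(\mu_i)$. We call $\mu$ closed if
\begin{equation}\label{closed}
\sum_i\int\bigl[D\varphi_i(x)\cdot v+(B\varphi)_i(x)\bigr]d\mu_i=0\qquad\text{for all }\varphi\in C^1(M,\R^m).
\end{equation}
A closed measure is a Mather measure if $\sum_i\int L_i\,d\mu_i=-c$.
\end{definition}

For a single equation, the regularity theory rests on three theorems.
\begin{itemize}
\item[(A)] Every critical subsolution is differentiable on $\A$ (Fathi and Siconolfi \cite{FS}).
\item[(B)] There is a critical subsolution of class $C^1$ \cite{FS}, and even of class $C^{1,1}$ (Bernard \cite{Be}).
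\item[(C)] The support of a Mather measure is a Lipschitz graph over a subset of $M$ (Mather \cite{Ma}).
\end{itemize}
Much of the rest of weak KAM theory has been extended to (\ref{E}).
\begin{itemize}
\item[$\centerdot$] Stationary systems. Davini and Zavidovique \cite{DZ1} introduced the Aubry set, proved that it is a uniqueness set, and constructed critical subsolutions which are smooth and strict \emph{outside} $\A$. Descriptions by random curves are given in \cite{ISZ,MSTY}, and the vanishing discount limit is treated in \cite{DZ2}. Siconolfi and Zabad \cite{SZ} reduced the system to scalar discounted equations and obtained one-sided estimates, of semiconcavity type, for critical subsolutions.
\item[$\centerdot$] Evolutionary systems. The large time behavior is studied in \cite{CGMT,CLLN,MT}. Representation formulas and regularity properties of solutions are found in \cite{DSZ,JWY}.
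\end{itemize}
To our knowledge, it has remained open whether (A), (B) and (C) hold for systems, the closest results being those of \cite{DZ1,SZ}. We show that all three are false, and we prove the statements that replace them.

The method comes from Ni \cite{Ni}. He freezes the other unknowns, solves each equation as a single equation depending on its own unknown, and controls the resulting iteration when the product $\chi$ of the coupling gains is less than one. For two equations, (\ref{E}) is the borderline case $\chi=1$. However, if each frozen equation is only run for a finite time $\tau$, its gain drops to $1-e^{-\lambda_i\tau}<1$. The iteration then converges, and the same gain controls second differences. This gives a regularization operator on $\cS$, on which all our proofs rely. As in \cite{Ni}, we also use the duality between equations that are increasing and decreasing in the unknown. The use of convex combinations of subsolutions and of smoothing outside $\A$ follows \cite{DZ1,FS}, and regularization by Lax-Oleinik operators goes back to \cite{Be,Fa}.

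\subsection{Failure of the classical theorems}

Consider the mechanical Hamiltonians
\begin{equation}\label{mech}
H_i(x,p)=\tfrac12|p|_x^2+V_i(x).
\end{equation}

\begin{result}\label{T1}
Let $M$, $m\geq2$ and $(b_{ij})$ be arbitrary, subject to (H2). There is a nonempty set $\mathcal U\subset C^2(M,\R^m)$, open for the $C^1$ topology, such that the following holds for (\ref{mech}) with $V\in\mathcal U$.
\begin{itemize}
\item[(i)] There is $y\in\A$ such that, for every critical subsolution $u$, the function $u_1$ is not differentiable at $y$. In particular, there is no $C^1$ critical subsolution.
\item[(ii)] For every Mather measure $\mu$, the projection $\supp\mu_1\to M$ is not injective.
\end{itemize}
If $\dim M\geq2$ and $\Omega\subset M$ is a nonempty open set, $\mathcal U$ can be chosen so that also $\A\subset\Omega$.
\end{result}

\begin{remark}
The set $\mathcal U$ contains smooth potentials, and trigonometric polynomials when $M$ is a torus. Thus neither regularity nor genericity of the potential restores (A), (B) or (C). The reason can be seen in the underlying control problem, where the index $i$ jumps at random times. A trajectory that is optimal for the second equation may cross a shock of the first one, and the index may jump during the crossing.
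\end{remark}

\subsection{What remains true}

For $u\in\cS$, convexity gives $H_i(x,p)+(Bu)_i(x)\leq c$ for all $x$ and all $p\in\partial u_i(x)$. Define the compact sets
\[
E_i(u):=\{(x,p):\ p\in\partial u_i(x),\ H_i(x,p)+(Bu)_i(x)=c\},\qquad \tA_i:=\bigcap_{u\in\cS}E_i(u).
\]
Each $\tA_i$ projects onto $\A$, see Lemma \ref{generic}. We write $\tA_i(x)$ for its fiber over $x$, and set
\[
\Sigma_i:=\{x\in\A:\ \tA_i(x)\text{ contains at least two points}\}.
\]
The next result is the optimal substitute for the $C^1$ statement in (B).

\begin{result}\label{T2}
\begin{itemize}
\item[(i)] If $u\in\cS$, then $u_i$ is not differentiable at any point of $\Sigma_i$.
\item[(ii)] There is $u^*\in\cS$, smooth and strict in all equations on $M\setminus\A$, such that each $u^*_i$ is differentiable at every point of $M\setminus\Sigma_i$, and $Du_i^*$ is continuous on this set.
\end{itemize}
\end{result}

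\begin{corollary}\label{crit}
The following are equivalent:
\begin{itemize}
\item[(a)] there is a $C^1$ critical subsolution;
\item[(b)] for each $i$ and each $y\in\A$, there is $u\in\cS$ with $u_i$ differentiable at $y$;
\item[(c)] each $\tA_i$ is a graph over $\A$.
\end{itemize}
\end{corollary}

Statements (A) and (C) survive on large subsets of $\A$. Fix any Riemannian metric on $T^*M$.

\begin{result}\label{T3}
There are a constant $C$ and compact sets $\A_i^s\subset\A\setminus\Sigma_i$, $0<s\leq1$, increasing as $s$ decreases, with the following properties.
\begin{itemize}
\item[(i)] For every $u\in\cS$, the function $u_i$ is differentiable on $\A^s_i$. On this set the map $x\mapsto(x,Du_i(x))$ is independent of $u$ and is $C/s$-Lipschitz.
\item[(ii)] Every point of $\A$ is within distance $Cs$ of $\A_i^s$.
\item[(iii)] Every Mather measure satisfies $\mathcal L_i(\supp\mu_i)\subset\tA_i$ and
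\[
\mu_i\{(x,v):\ x\notin\A_i^s\}\leq\lambda_i\,s\,\mu_i(TM).
\]
\end{itemize}
In particular, $\Sigma_i$ is meager in $\A$, and $\mu_i$ is concentrated on an increasing countable union of Lipschitz graphs.
\end{result}

In the smallest case, the failure in Theorem \ref{T1} requires the Aubry set to be the whole manifold.

\begin{result}\label{T4}
Let $M$ be the circle and $m=2$. If $\A\neq M$, then every critical subsolution is differentiable on $\A$, and there is a $C^1$ critical subsolution which is smooth and strict outside $\A$.
\end{result}

We do not know whether the conditions of Corollary \ref{crit} imply the existence of a $C^{1,1}$ critical subsolution.

\subsection{Examples on the circle}

In both examples $M=\R/2\pi\mathbb Z$, and $\eps>0$ is small enough.

\begin{example}\label{ex1}
The conclusions (i) and (ii) of Theorem \ref{T1} hold for
\[
\left\{
\begin{aligned}
&\tfrac12|u_1'|^2-(1-\cos x)(2+\sin x)+\eps(u_1-u_2)=c,\\
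&\tfrac12|u_2'|^2-(1+\cos x)(2-\sin x)+\eps(u_2-u_1)=c.
\end{aligned}\right.
\]
The two equations prefer different arcs between $0$ and $\pi$. This is the ratchet mechanism known from models of molecular motors, see \cite{PS}.
\end{example}

\begin{example}\label{ex2}
Let $m=3$, $b_{ij}=\eps$ for $i\neq j$, and $H_i=\frac12p^2-W_i(x)$ with
\[
W_1=(\cos x-\cos\tfrac\pi4)^2,\qquad W_2=1-\cos(x-\tfrac\pi4),\qquad W_3=1-\cos(x+\tfrac\pi4).
\]
Then $\A\neq M$ and $0\in\Sigma_1$. So Theorem \ref{T4} does not extend to three equations. By the last statement of Theorem \ref{T1}, it does not extend to higher dimensions either.
\end{example}

Section \ref{S2} develops the common tools and proves Theorem \ref{T1} together with Example \ref{ex1}. Theorems \ref{T2}, \ref{T3} and \ref{T4} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, and Example \ref{ex2} is verified at the end of Section \ref{S5}. The facts that we need on single equations are collected in Appendix \ref{App}.

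\section{Proof of Theorem \ref{T1}}\label{S2}

The proof has three parts.
\begin{itemize}
\item For each equation, every point of $\A$ is the endpoint of a characteristic that stays in $\A$.
\item The iteration of frozen equations shows that $\tA_i$ consists of the final momenta of these characteristics, and that they are supergradients of every critical subsolution.
\item For weak coupling, the characteristics approach geodesics of $m$ unrelated metrics. We make a geodesic of the second metric cross the cut locus of the first.
\end{itemize}

In Sections \ref{S21} and \ref{S22} we replace $H_i$ by $H_i-c$, so that $c=0$. The letter $C$ denotes constants depending only on $M$, the $H_i$ and $B$.

By (H2) and the Perron-Frobenius theorem, the kernel of $B$ is spanned by $\mathbf 1=(1,\dots,1)$, and there are $\ell_i>0$ such that
\begin{equation}\label{ell}
\sum_i\ell_i=1,\qquad \sum_i\ell_i(Bu)_i=0\quad\text{for all }u.
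\end{equation}
A subsolution at level $a$ satisfies $(Bu)_i\leq a-\min H_i$. By (\ref{ell}), $a$ is then bounded below, and $|Bu|$, $|u_i-u_j|$ and $|Du_i|$ are bounded in terms of an upper bound for $a$. Hence the critical value is well defined. The set $\cS$ is convex, equi-Lipschitz, and compact modulo $\R\mathbf 1$ in the uniform topology.

For a Lipschitz map $w:M\to\R^m$, the $i$th equation frozen at $w$ is
\begin{equation}\label{frozen}
\lambda_i\varphi+H_i(x,D\varphi)=F_i[w](x),\qquad F_i[w]:=\sum_jb_{ij}w_j.
\end{equation}
We denote by $T^{i,w}_t$ its Lax-Oleinik semigroup, see Appendix \ref{App}. A map $u$ belongs to $\cS$ if and only if each $u_i$ is a subsolution of (\ref{frozen}) with $w=u$.

\subsection{The Aubry set and static curves}\label{S21}

The first lemma is essentially contained in \cite{DZ1}. We include the proof.

\begin{lemma}\label{generic}
\begin{itemize}
\item[(a)] If $u,u'\in\cS$ and $0<\theta<1$, then $E_i(\theta u+(1-\theta)u')\subset E_i(u)$.
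\item[(b)] There is a bounded sequence $(u^k)$, dense in $\cS$ modulo $\R\mathbf 1$, such that $\bar u:=\sum_{k\geq1}2^{-k}u^k$ satisfies $E_i(\bar u)=\tA_i$ for all $i$.
\item[(c)] The set $\A$ is nonempty and compact, and it is the projection of each $\tA_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $(x,q)\in E_i(\theta u+(1-\theta)u')$. Then $q=\theta p+(1-\theta)p'$ with $p\in\partial u_i(x)$ and $p'\in\partial u'_i(x)$. By convexity,
\[
0\leq\theta\bigl(H_i(x,p)+(Bu)_i(x)\bigr)+(1-\theta)\bigl(H_i(x,p')+(Bu')_i(x)\bigr)\leq0.
\]
So both terms vanish, and $p=p'=q$ by strict convexity.

(b) By the Lindel\"of property, countably many $u\in\cS$ suffice in the intersections defining the $\tA_i$. Add a countable dense family, normalize modulo $\R\mathbf 1$, and apply (a).

(c) Since $\partial u_i$ has compact graph, $u$ is strict at $y$ in the $i$th equation if and only if $E_i(u)$ has no point over $y$. By (b), $\A$ is therefore the set of $y$ such that all the fibers $\tA_i(y)$ are nonempty. Suppose that $\tA_j(y)=\emptyset$. Add to $\bar u_j$ a small smooth nonnegative function, supported near $y$ and positive at $y$. The result belongs to $\cS$ and is strict at $y$ in each equation $i$ with $b_{ij}>0$. By irreducibility, all the fibers over $y$ are empty. Finally, if $\A$ were empty, $\bar u$ would be a subsolution at a negative level.
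\end{proof}

We keep this $\bar u$ throughout. A curve is called \emph{$i$-static} if, for every $u\in\cS$, it is calibrated by $u_i$ for the $i$th equation frozen at $u$.

\begin{lemma}\label{static}
\begin{itemize}
\item[(a)] A curve calibrated by $\bar u_i$, for the equation frozen at $\bar u$, is $i$-static.
\item[(b)] An $i$-static curve $\gamma$ is of class $C^1$, has speed at most $C$, and satisfies $\mathcal L_i(\gamma,\dot\gamma)\in\tA_i$ at all times. In particular it lies in $\A$.
\item[(c)] For each $y\in\A$ and each $i$, there is an $i$-static curve $\gamma:(-\infty,0]\to\A$ with $\gamma(0)=y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take $\varphi=u_i$ and $F=F_i[u]$ in (\ref{dom}). The difference between the two sides is a nonnegative, continuous, affine function of $u\in\cS$, invariant under $\R\mathbf 1$. If it vanishes at $\bar u$, it vanishes at every $u^k$, hence on $\cS$.

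(b) This follows from Propositions \ref{A1} and \ref{A2}, since $E_i(\bar u)=\tA_i$ is closed.

(c) Put $\varphi:=\int_0^1T^{i,\bar u}_t\bar u_i\,dt\geq\bar u_i$. By (\ref{evol}) and Jensen's inequality,
\[
\lambda_i\varphi+H_i(x,D\varphi)-F_i[\bar u]\leq \bar u_i-T_1^{i,\bar u}\bar u_i\leq 0\qquad\text{a.e.}
\]
Replacing $\bar u_i$ by $\varphi$ does not increase the left side of the other equations, so it produces an element of $\cS$. This element is not strict at $y$. Hence $T^{i,\bar u}_1\bar u_i(y)=\bar u_i(y)$, and a minimizer for this value is calibrated by $\bar u_i$. By (a) and (b), it is $i$-static and starts in $\A$. We repeat the argument at its starting point and concatenate.
\end{proof}

\begin{lemma}\label{push}
Let $\zeta\geq0$ be continuous on $M$, and let $\alpha$ be a continuous one-form defined near $\supp\zeta$. Suppose that $\alpha(x)\cdot\partial_pH_i(x,p)>0$ for all $i$ and all $(x,p)\in\tA_i$ with $x\in\supp\zeta$. If some $\psi\in C^1(M)$ satisfies $D\psi=\zeta\alpha$ in a neighborhood of $\A$, then $\zeta=0$ on $\A$.
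\end{lemma}

\begin{proof}
We claim that, for small $t>0$,
\[
H_i(x,p-tD\psi(x))+(B\bar u)_i(x)\leq0\qquad\text{for all }x\in M,\ p\in\partial\bar u_i(x),
\]
with strict inequality when $\zeta(x)>0$. By compactness, it suffices to check this near each point $(x_0,p_0)$ of the graph of $\partial\bar u_i$. If $(x_0,p_0)\notin\tA_i$, the inequality is already strict for $t=0$. If $(x_0,p_0)\in\tA_i$ and $x_0\notin\supp\zeta$, then $\zeta$ and $D\psi$ vanish near $x_0$. In the remaining case, $H_i(x,p-t\zeta\alpha)\leq H_i(x,p)-\delta t\zeta(x)$ near $(x_0,p_0)$, for some $\delta>0$. This proves the claim. Thus $\bar u-t\psi\mathbf 1$ belongs to $\cS$ and is strict wherever $\zeta>0$.
\end{proof}

\begin{lemma}\label{measures}
Every closed measure satisfies $\sum_i\int L_i\,d\mu_i\geq -c=0$. If $\mu$ is a Mather measure, then $\mathcal L_i(\supp\mu_i)\subset\tA_i$, and the projection of $\supp\mu_i$ to $M$ is independent of $i$.
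\end{lemma}

\begin{proof}
By Proposition \ref{A4}, there are smooth maps $\varphi^k\to\bar u$ such that the graph of $D\varphi_i^k$ is within $1/k$ of the graph of $\partial\bar u_i$. By Fenchel's inequality,
\begin{equation}\label{rk}
r_i^k(x,v):=L_i(x,v)-D\varphi^k_i(x)\cdot v-(B\varphi^k)_i(x)\geq-o(1)
\end{equation}
uniformly. Also $\sum_i\int r_i^k\,d\mu_i=\sum_i\int L_i\,d\mu_i$ by (\ref{closed}). This proves the first claim.

If $\mu$ is a Mather measure, it follows that $r_i^k\to0$ in $L^1(\mu_i)$, and almost everywhere along a subsequence. So for $\mu_i$-a.e.\ $(x,v)$ there is $p\in\partial\bar u_i(x)$ with
\[
0=L_i(x,v)-p\cdot v-(B\bar u)_i(x)\geq-H_i(x,p)-(B\bar u)_i(x)\geq0.
\]
Hence $\mathcal L_i(x,v)=(x,p)\in\tA_i$.

Let $K_i$ be the projection of $\supp\mu_i$, and let $\zeta\geq0$ be smooth with zero set $K_i$. In (\ref{closed}), take $\varphi_i=\zeta$ and the other components zero. We get $\sum_jb_{ji}\int\zeta\,d\mu_j=0$. Thus $K_j\subset K_i$ whenever $b_{ji}>0$, and irreducibility gives the last claim.
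\end{proof}

\subsection{Iteration of the frozen equations}\label{S22}

\begin{proposition}\label{iter}
Let $u\in\cS$ and $0<\tau\leq1$. There is $w=R_\tau u\in\cS$ such that
\begin{equation}\label{fix}
w_i=T^{i,w}_\tau u_i\quad\text{for all }i,\qquad 0\leq w_i-u_i\leq C\tau,\qquad w=u\ \text{on }\A.
\end{equation}
Moreover, for all $x\in M$, $p\in\partial w_i(x)$ and $\xi\in T_xM$,
\begin{equation}\label{sc}
w_i(\exp_x\xi)\leq w_i(x)+p\cdot\xi+C|\xi|^2/\tau.
\end{equation}
\end{proposition}

\begin{proof}
Define
\[
w^0:=u,\qquad w_i^{n+1}:=T_\tau^{i,w^n}u_i.
\]
The map $w\mapsto(T^{i,w}_\tau u_i)_i$ preserves order. It is a contraction in the uniform norm with ratio $1-e^{-\Lambda\tau}$, because
\begin{equation}\label{gain}
\int_{-\tau}^0e^{\lambda_is}\sum_jb_{ij}\,ds=1-e^{-\lambda_i\tau}.
\end{equation}
By Proposition \ref{A2}, $0\leq w^1_i-u_i\leq C\tau$. Hence $w^n$ increases and converges uniformly to a fixed point $w$, with $0\leq w_i-u_i\leq Ce^{\Lambda}\tau$.

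Suppose that $w^n\in\cS$. Since $w^n\geq u$, the function $u_i$ is a subsolution of the equation frozen at $w^n$. By Proposition \ref{A2}, so is $w^{n+1}_i$. Since $F_i[w^n]\leq F_i[w^{n+1}]$, we get $w^{n+1}\in\cS$. Therefore $w\in\cS$.

Suppose that $w^n=u$ on $\A$, and let $y\in\A$. An $i$-static curve ending at $y$ lies in $\A$, where $F_i[w^n]=F_i[u]$. Using it as a competitor gives $w_i^{n+1}(y)\leq u_i(y)$. So $w=u$ on $\A$.

For $0<h\leq\tau$, let
\[
\omega(h):=\max_i\ \max_{x\in M,\ |\xi|\leq h}\bigl[w_i(\exp_x\xi)+w_i(\exp_x(-\xi))-2w_i(x)\bigr].
\]
Take a minimizer $\gamma$ for $T_\tau^{i,w}u_i(x)$. The curves $\gamma^\pm$ of Lemma \ref{A3} start at $\gamma(-\tau)$ and end at $\exp_x(\pm\xi)$. Using them as competitors, we obtain from (\ref{gain})
\[
\omega(h)\leq Ch^2/\tau+(1-e^{-\Lambda\tau})\,\omega(h).
\]
Thus $\omega(h)\leq Ch^2/\tau$, with a new constant. It follows that $t\mapsto w_i(\exp_xt\xi)-Ct^2|\xi|^2/\tau$ is concave. This gives (\ref{sc}) where $w_i$ is differentiable. Limits and convex combinations give the general case.
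\end{proof}

Let $u\in\cS$ and $(y,p)\in\tA_i$. Then $p\in\partial(R_1u)_i(y)$, and $R_1u$ touches $u$ from above at $y$. Hence
\begin{equation}\label{upper}
u_i(\exp_y\xi)\leq u_i(y)+p\cdot\xi+C|\xi|^2\qquad\text{for all }u\in\cS,\ (y,p)\in\tA_i,\ \xi\in T_yM.
\end{equation}
This is a one-sided estimate of the kind found in \cite{SZ}. It implies that
\begin{equation}\label{single}
\text{if }u\in\cS\text{ and }u_i\text{ is differentiable at }y\in\A,\text{ then }\tA_i(y)=\{Du_i(y)\}.
\end{equation}

\begin{lemma}\label{grad}
Let $w=R_\tau\bar u$ and $y\in\A$. Then $\partial w_i(y)$ is the convex hull of $\tA_i(y)$. For each $p\in\tA_i(y)$, there is an $i$-static curve $\gamma:(-\infty,0]\to\A$ with $\mathcal L_i(\gamma(0),\dot\gamma(0))=(y,p)$.
\end{lemma}

\begin{proof}
Let $Q$ be the set of limits of $Dw_i(x_k)$, where $x_k\to y$ are points of differentiability. Its convex hull is $\partial w_i(y)$. Let $p\in Q$. By Proposition \ref{A2}, a subsequence of the minimizers for $T_\tau^{i,w}\bar u_i(x_k)$ converges in $C^1$ to a minimizer $\gamma$ for $T_\tau^{i,w}\bar u_i(y)$, with final momentum $p$. Since $w\geq\bar u$,
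\[
\bar u_i(y)=w_i(y)\geq e^{-\lambda_i\tau}\bar u_i(\gamma(-\tau))+\int_{-\tau}^0e^{\lambda_is}\bigl(L_i(\gamma,\dot\gamma)+F_i[\bar u](\gamma)\bigr)ds\geq\bar u_i(y).
\]
By Lemma \ref{static}, $\gamma$ is $i$-static, it extends to an $i$-static curve on $(-\infty,0]$, and $p\in\tA_i(y)$. So $Q\subset\tA_i(y)$.

On the other hand, $\tA_i(y)\subset\partial w_i(y)$ because $w\in\cS$. The strictly convex function $H_i(y,\cdot)$ is constant on $\tA_i(y)$, so no point of $\tA_i(y)$ is a nontrivial convex combination of points of $Q$. Hence $\tA_i(y)=Q$.
\end{proof}

\subsection{The weak coupling limit}

We identify vectors and covectors by the metric, and consider
\begin{equation}\label{weak}
\tfrac12|Du_i|^2-W_i(x)+\eps(Bu)_i=c,
\end{equation}
where $c$ is the critical value of this system. Let $f_1,\dots,f_m\geq0$ be Lipschitz functions, such that the zero set of each $f_i$ is either a nonempty finite set or a smooth embedded circle. Put
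\[
d_i(x,y):=\inf\Bigl\{\int f_i(\gamma)|\dot\gamma|\,ds:\ \gamma\text{ joins }x\text{ to }y\Bigr\}.
\]
A sequence $(\eps_k,W^k)$ is called \emph{admissible for $f$} if $\eps_k\to0^+$, the $W^k$ are of class $C^2$ and equi-Lipschitz, and $W_i^k\to f_i^2/2$ uniformly. The Aubry sets of the corresponding systems are denoted by $\A^k$ and $\tA^k_i$.

\begin{lemma}\label{limit}
Let $(\eps_k,W^k)$ be admissible for $f$, and let $(x_k,p_k)\in\tA_i^k$. Along a subsequence, $(x_k,p_k)$ converges to some $(x,p)$, and there is a zero $z$ of $f_i$ with the following properties.
\begin{itemize}
\item[(a)] There is a $C^1$ curve $\gamma:[-1,0]\to M$ with $\gamma(0)=x$, $\dot\gamma(0)=p$, $|\dot\gamma|=f_i(\gamma)$, and
\[
d_i(z,x)=d_i(z,\gamma(s))+\int_s^0f_i(\gamma)^2\,dt\qquad\text{for }s\in[-1,0].
\]
\item[(b)] There are paths in $\A^k$ from points $z_k\to z$ to $x_k$, such that every accumulation point $y$ of these paths, as $k\to\infty$, satisfies $d_i(z,y)+d_i(y,x)=d_i(z,x)$.
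\end{itemize}
\end{lemma}

\begin{proof}
Let $c_k$ be the critical value and $u^k$ a critical subsolution of the $k$th system. Put $e_j^k:=c_k-\eps_k(Bu^k)_j$. Then $\frac12|Du_j^k|^2\leq W_j^k+e_j^k$. Since $0$ is a subsolution at level $\max_j\max_M(-W_j^k)$, we have
\[
e_j^k\geq-W_j^k,\qquad\sum_j\ell_je_j^k=c_k\leq o(1).
\]
So the $e_j^k$ are bounded, the $u^k_j$ are equi-Lipschitz, and the Lipschitz constant of $e_j^k$ is $O(\eps_k)$. Evaluating the first inequality at a zero of $f_j$, we get $e_j^k\geq-o(1)$ on all of $M$. The second relation then gives $e_j^k\to0$ uniformly. Therefore
\[
f_i^k:=\sqrt{2(W_i^k+e_i^k)}\to f_i\quad\text{uniformly}.
\]

Define $d_i^k$ like $d_i$, with $f_i^k$ in place of $f_i$. We claim that $d_i^k\to d_i$ uniformly. These functions are equi-Lipschitz, and testing with a fixed curve gives $\limsup d_i^k\leq d_i$. The closed $\eta$-neighborhood of the zero set of $f_i$ is the union of a fixed number of sets of $d_i$-diameter $O(\eta)$. Outside it, $f_i\leq(1+\eta)f_i^k$ for large $k$. Cutting out of a curve, successively, the part between its first and last visit to each of these sets, we find $d_i\leq(1+\eta)d_i^k+O(\eta)$. The claim follows.

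Let $\gamma_k:(-\infty,0]\to\A^k$ be the $i$-static curve given by Lemma \ref{grad}, with $\gamma_k(0)=x_k$ and $\dot\gamma_k(0)=p_k$. Lemma \ref{static}(b) gives $|\dot\gamma_k|=f_i^k(\gamma_k)$, and calibration gives $\frac d{ds}u_i^k(\gamma_k)=f_i^k(\gamma_k)^2$. Since $|Du_i^k|\leq f_i^k$, it follows that
\begin{equation}\label{geod}
d_i^k(\gamma_k(a),\gamma_k(b))=\int_a^bf_i^k(\gamma_k)^2\,ds\qquad\text{for }a<b\leq0.
\end{equation}
The left side is bounded. So there is $t_k\leq-1$ such that $z_k:=\gamma_k(t_k)$ satisfies $f_i^k(z_k)\leq1/k$. A subsequence of $z_k$ converges to a zero $z$ of $f_i$, and (b) follows from (\ref{geod}).

Finally, apply Proposition \ref{A2} with $H=\frac12|p|^2$, $\lambda=\eps_k\lambda_i$ and $F=W_i^k+c_k+\eps_kF_i[u^k]$. These $F$ are equi-Lipschitz, and $F-\lambda u_i^k=W_i^k+e_i^k$ is bounded. Hence the $\gamma_k$ are uniformly $C^{1,1}$ on $[-1,0]$. Passing to the limit in (\ref{geod}) gives (a).
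\end{proof}

\subsection{Construction of the potentials}

\noindent\textbf{Step 1. The limit metrics.}
If $\dim M=1$, let $\Gamma=M$. Otherwise let $\Gamma\subset\Omega$ be a smooth embedded circle. Orient $\Gamma$, and extend its unit tangent to a continuous vector field $\mathbf t$ on $M$. Fix distinct points $a_1,a_2\in\Gamma$. Let $\Gamma^+$ be the closed arc from $a_1$ to $a_2$ in the positive direction, and $\Gamma^-$ the other closed arc. Choose Lipschitz functions $g_1,g_2\geq0$ on $\Gamma$ such that $g_i$ vanishes exactly at $a_i$ and
\begin{equation}\label{ratchet}
\int_{\Gamma^+}g_1>\int_{\Gamma^-}g_1,\qquad\int_{\Gamma^+}g_2<\int_{\Gamma^-}g_2.
\end{equation}
Put $g_i:=g_2$ for $i\geq3$. We shall define $f_i$, equal to a positive multiple of $g_i$ on $\Gamma$ and positive outside $\Gamma$, with the following property.
\begin{itemize}
\item[$(*)$] For $x,x'\in\Gamma$, the distance $d_i(x,x')$ is the least integral of $f_i$ over an arc of $\Gamma$ joining them. If $d_i(x,y)+d_i(y,x')=d_i(x,x')$, then $y\in\Gamma$.
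\end{itemize}
If $\dim M=1$, take $f_i=g_i$.

If $\dim M\geq2$, let $\rho:=d(\cdot,\Gamma)$. Fix $r>0$ such that $\{\rho\leq r\}$ lies in $\Omega$ and in a tubular neighborhood of $\Gamma$. On this set, the nearest point projection $P$ satisfies $\|DP\|\leq1+C_0\rho$. For $\kappa\in[0,1]$, put
\[
f_i:=\min\{\kappa\,g_i\circ P+\rho,\ r\}\quad\text{on }\{\rho\leq r\},\qquad f_i:=r\quad\text{elsewhere}.
\]
For small $\kappa>0$, every curve in $\{\rho\leq r/2\}$ satisfies
\[
f_i(\gamma)|\dot\gamma|\geq\kappa\,g_i(P\gamma)\,|(P\gamma)'|+\tfrac12\rho(\gamma)|\dot\gamma|.
\]
If such a curve has its endpoints on $\Gamma$ and passes through $y$, its $f_i$-length exceeds that of its projection by at least $\rho(y)^2/4$. A curve that starts on $\Gamma$ and leaves $\{\rho\leq r/2\}$ has $f_i$-length at least $r^2/8$, which exceeds $\kappa\int_\Gamma g_i$ for small $\kappa$. So $(*)$ holds for all small $\kappa>0$.

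Let $\Theta-1$ be a common Lipschitz constant of the functions $f_i^2/2$, for all $\kappa\in[0,1]$. Define
\[
\mathcal N(f,\delta):=\{W\in C^2(M,\R^m):\ \|W_i-f_i^2/2\|_\infty<\delta,\ \|DW_i\|_\infty<\Theta\ \text{for all }i\}.
\]
This set is $C^1$-open, and it is nonempty by Proposition \ref{A4}.

\medskip
\noindent\textbf{Step 2. Localization when $\dim M\geq2$.}
Let $f^0_i=\min\{\rho,r\}$ be the functions obtained for $\kappa=0$, and take a sequence admissible for $f^0$. For these functions, $d_i(z,x)=\rho(x)^2/2$ if $z\in\Gamma$ and $\rho(x)\leq r$. So in Lemma \ref{limit}(a) we have $D\rho(x)\cdot p=\rho(x)$ whenever $0<\rho(x)<r$. Hence, for large $k$,
\[
D\rho(x)\cdot p>0\qquad\text{for all }i\text{ and all }(x,p)\in\tA_i^k\text{ with }r/3\leq\rho(x)\leq2r/3.
\]
Let $\vartheta$ be smooth and nondecreasing, with $\supp\vartheta'\subset[r/3,2r/3]$ and $\vartheta'(r/2)>0$. Lemma \ref{push}, with $\psi=\vartheta(\rho)$, $\zeta=\vartheta'(\rho)$ and $\alpha=D\rho$, shows that $\A^k$ does not meet $\{\rho=r/2\}$. By Lemma \ref{limit}(b), it follows that $\A^k\subset\{\rho<r/2\}$ for large $k$.

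Consequently there is $\delta_0>0$ such that $\A\subset\Omega$ for all $\eps<\delta_0$ and $W\in\mathcal N(f^0,\delta_0)$. We now fix $\kappa>0$ so small that $(*)$ holds and $\mathcal N(f,\delta_0/2)\subset\mathcal N(f^0,\delta_0)$.

\medskip
\noindent\textbf{Step 3. There is no continuous section.}
We claim that there is $\delta>0$ such that, for $\eps<\delta$ and $W\in\mathcal N(f,\delta)$,
\begin{equation}\label{nosec}
\text{the projection }\tA_1\to\A\text{ has no continuous section.}
\end{equation}
Otherwise there is a sequence admissible for $f$ with continuous sections $x\mapsto(x,p^k(x))$ of $\tA_1^k$.

By (\ref{ratchet}), there is a point $q$ in the interior of $\Gamma^+$ such that the two arcs from $a_1$ to $q$ have the same $f_1$-length. In the positive direction of $\Gamma$, the function $d_1(a_1,\cdot)$ increases strictly from $a_1$ to $q$, and decreases strictly from $q$ back to $a_1$. Let $(x,p)$ be a limit of points of $\tA_1^k$, with $x\in\Gamma^+\setminus\{a_1\}$. By $(*)$, the curve in Lemma \ref{limit}(a) lies in $\Gamma$. The function $d_1(a_1,\cdot)$ increases along it. Hence
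\begin{equation}\label{sign}
p\cdot\mathbf t(x)=
\begin{cases}
f_1(x),&x\in(a_1,q),\\
\pm f_1(x),&x=q,\\
-f_1(x),&x\in(q,a_2].
\end{cases}
\end{equation}
None of these values is zero.

We pass to subsequences as needed. Since $\A^k\neq\emptyset$, Lemma \ref{limit}(b) with $i=1$ gives points $x_k\in\A^k$ converging to $a_1$. The same lemma with $i=2$ gives paths in $\A^k$ from points $z_k\to a_2$ to $x_k$. By $(*)$ and the second inequality in (\ref{ratchet}), these paths accumulate only on $\Gamma^+$.

Fix a closed ball centered at $a_1$ and disjoint from the arc $[q,a_2]$. Stop each path when it first reaches this ball. By (\ref{sign}), for large $k$ the continuous function $p^k\cdot\mathbf t$ is negative at the initial point of the stopped path and positive at its final point. So it vanishes at some point $y_k$ of this path. A limit point of $y_k$ belongs to $\Gamma^+\setminus\{a_1\}$, which contradicts (\ref{sign}). This proves (\ref{nosec}). When $\dim M\geq2$, we also require $\delta<\delta_0/2$.

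\medskip
\noindent\textbf{Step 4. Conclusion.}
Fix $\eps<\delta$, and let $W\in\mathcal N(f,\delta)$. A compact graph is the graph of a continuous map. So by (\ref{nosec}), some fiber $\tA_1(y)$ contains two points. By (\ref{single}), statement (i) holds for (\ref{weak}).

Let $\mu$ be a Mather measure, and let $K$ be the common projection of the supports of its components. Choose a smooth $\zeta\geq0$ with zero set $K$, so small that $W':=W+\zeta\mathbf 1\in\mathcal N(f,\delta)$. A critical subsolution for $W$ is a subsolution for $W'$ at the same level, and is strict outside $K$. The measure $\mu$ is still closed, and its action is unchanged. By Lemma \ref{measures}, the critical value is therefore unchanged, $\mu$ is a Mather measure for $W'$, and the Aubry set for $W'$ equals $K$. If $\supp\mu_1$ projected injectively, its Legendre transform would be a continuous section of the set $\tA_1$ associated with $W'$. This contradicts (\ref{nosec}), so (ii) holds for (\ref{weak}).

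Finally, replacing $u$ by $u/\eps$ turns (\ref{weak}) into (\ref{E}) with the Hamiltonians (\ref{mech}) and $V=-W/\eps^2$. The Aubry set is unchanged, and Mather measures correspond under $v\mapsto v/\eps$. Theorem \ref{T1} follows with $\mathcal U:=-\eps^{-2}\mathcal N(f,\delta)$.\qed

\medskip
Example \ref{ex1} is the case $a_1=0$, $a_2=\pi$, $g_i=\sqrt{2W_i}$. Here (\ref{ratchet}) holds because $W_1(x)>W_1(-x)$ and $W_2(x)<W_2(-x)$ for $0<x<\pi$.

\section{Proof of Theorem \ref{T2}}\label{S3}

In the proofs of Theorems \ref{T2}, \ref{T3} and \ref{T4} we again assume $c=0$. Statement (i) follows from (\ref{single}). For (ii), we first combine the regularizations of $\bar u$ into a subsolution that is regular on $\A$ and strict outside $\A$. Then we smooth it outside $\A$.

\medskip
\noindent\textbf{Step 1.} Put
\[
\hat u:=\sum_{k\geq1}2^{-k}R_{1/k}\bar u\in\cS.
\]
Let $y\in\A\setminus\Sigma_i$, and write $\tA_i(y)=\{p\}$. By Lemma \ref{grad}, $\partial(R_{1/k}\bar u)_i(y)=\{p\}$ for all $k$. The tail of the series after $N$ terms has Lipschitz constant at most $C2^{-N}$. By the sum rule for Clarke gradients,
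\begin{equation}\label{hat}
\partial\hat u_i(y)=\{p\}.
\end{equation}
In particular, $\hat u_i$ is differentiable at $y$.

\medskip
\noindent\textbf{Step 2.} We show that $E_i(\hat u)=\tA_i$. Let $(x,p)\in E_i(\hat u)$. By Lemma \ref{generic}(a), $(x,p)\in E_i(w)$ for $w=R_\tau\bar u$ and every $\tau=1/k$. We work in a chart around $x$, with $\tau$ small. Let $x'$ be close to $x$, and let $z$ be the starting point of a minimizer for $T^{i,w}_\tau\bar u_i(x')$. Then $|z-x'|\leq C\tau$. Translating the minimizer by a small vector $h$, we get
\[
w_i(x'+h)-w_i(x')\leq\bar u_i(z+h)-\bar u_i(z)+C\tau|h|.
\]
In terms of Clarke's directional derivatives, this implies, for every $h$,
\[
p\cdot h\leq w_i^\circ(x;h)\leq\sup_{|z-x|\leq(C+1)\tau}\bar u_i^\circ(z;h)+C\tau|h|.
\]
Let $\tau\to0$. Since $\bar u_i^\circ$ is upper semicontinuous, $p\in\partial\bar u_i(x)$. Since $w\to\bar u$ uniformly, also $H_i(x,p)+(B\bar u)_i(x)=0$. Hence $(x,p)\in E_i(\bar u)=\tA_i$.

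\medskip
\noindent\textbf{Step 3.} By Step 2 and a partition of unity, there is a continuous $\sigma:M\setminus\A\to(0,\infty)$ such that $H_i(x,p)+(B\hat u)_i(x)<-\sigma(x)$ for all $i$ and $p\in\partial\hat u_i(x)$. Proposition \ref{A4} gives smooth functions $u_i^*$ on $M\setminus\A$ such that
\[
|u_i^*-\hat u_i|<\min\Bigl\{d(x,\A)^2,\frac{\sigma}{2\Lambda}\Bigr\},\qquad H_i(x,Du_i^*)+(B\hat u)_i<-\sigma,
\]
and such that $(x,Du_i^*(x))$ is within distance $d(x,\A)$ of the graph of $\partial\hat u_i$. Then $H_i(x,Du_i^*)+(Bu^*)_i<0$ on $M\setminus\A$.

Set $u^*:=\hat u$ on $\A$. The map $u^*$ is Lipschitz. At a point of $\A$, the function $u_i^*$ is differentiable exactly when $\hat u_i$ is, with the same differential. So $u^*\in\cS$, and $u_i^*$ is differentiable on $M\setminus\Sigma_i$. If $x\to y\in\A\setminus\Sigma_i$ with $x\notin\Sigma_i$, every limit of $Du_i^*(x)$ belongs to $\partial\hat u_i(y)$. By (\ref{hat}), $Du_i^*$ is continuous at $y$.\qed

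\medskip
In Corollary \ref{crit}, the implication (a)$\Rightarrow$(b) is trivial, (b)$\Rightarrow$(c) is Theorem \ref{T2}(i), and (c)$\Rightarrow$(a) is Theorem \ref{T2}(ii).

\section{Proof of Theorem \ref{T3}}\label{S4}

Every point of $\A$ is the final point of a static curve, and this gave the upper estimate (\ref{upper}). A lower estimate holds at initial points of static curves. We therefore define
\[
\A_i^s:=\{\gamma(0):\ \gamma:[0,s]\to M\text{ is }i\text{-static}\}\subset\A.
\]
These sets increase as $s$ decreases, and (ii) follows from Lemma \ref{static}(b),(c).

\medskip
\noindent\textbf{Step 1. Proof of (i).}
Let $u\in\cS$, let $\gamma:[0,s]\to\A$ be $i$-static, and put $y=\gamma(0)$. For $\xi\in T_yM$ with $|\xi|\leq s$, the curves $\gamma^\pm$ of Lemma \ref{A3} start at $\exp_y(\pm\xi)$ and end at $\gamma(s)$. Since $\gamma$ lies in $\A$, (\ref{upper}) gives
\[
u_j(\gamma^+(t))+u_j(\gamma^-(t))-2u_j(\gamma(t))\leq C|\xi|^2\qquad\text{for all }j\text{ and }t.
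\]
Add the inequalities (\ref{dom}) for $\gamma^+$ and $\gamma^-$, and subtract twice the equality for $\gamma$. We obtain
\[
u_i(\exp_y\xi)+u_i(\exp_y(-\xi))-2u_i(y)\geq-C|\xi|^2/s.
\]
Together with (\ref{upper}) for $\pm\xi$, this gives, for each $p\in\tA_i(y)$,
\begin{equation}\label{two}
|u_i(\exp_y\xi)-u_i(y)-p\cdot\xi|\leq C|\xi|^2/s.
\end{equation}
For $|\xi|>s$, (\ref{two}) follows from the Lipschitz bound. Thus $u_i$ is differentiable at $y$, and $\tA_i(y)=\{Du_i(y)\}$.

Let $y,y'\in\A_i^s$ be close, with differentials $p,p'$. In a chart from a fixed finite atlas, take any $z$ with $|z-y'|=|y-y'|$. Applying (\ref{two}) to the pairs $(y,z)$, $(y',z)$ and $(y,y')$, we get
\[
|(p-p')\cdot(z-y')|\leq C|y-y'|^2/s.
\]
Hence $|p-p'|\leq C|y-y'|/s$.

\medskip
\noindent\textbf{Step 2. Proof of (iii).}
The inclusion is part of Lemma \ref{measures}. Write $\lambda=\lambda_i$ and $F=F_i[\bar u]$. The function $-\bar u_i$ is a subsolution of the dual equation
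\[
-\lambda\varphi+H_i(x,-D\varphi)=F,
\]
which is decreasing in the unknown. Let $-U(\cdot,t)$ be its image under the semigroup of this equation, that is,
\[
U(x,t)=\max_{\gamma(0)=x}\Bigl\{e^{\lambda t}\bar u_i(\gamma(t))-\int_0^te^{\lambda t'}\bigl(L_i(\gamma,\dot\gamma)+F(\gamma)\bigr)dt'\Bigr\}.
\]
Then $U(\cdot,0)=\bar u_i$ and $U\leq\bar u_i$. By Lemma \ref{static}(a),
\begin{equation}\label{As}
\A_i^s=\{x:\ U(x,s)=\bar u_i(x)\}.
\end{equation}
In particular, $\A_i^s$ is compact.

By (\ref{evol}), convexity and Proposition \ref{A4}, there are smooth functions $\psi^k$ on $M\times(0,1)$, converging uniformly to $U$, with
\[
-\partial_t\psi^k+\lambda\psi^k+H_i(x,D\psi^k)\leq F+o(1).
\]
Let $\varphi^k$ and $r_i^k$ be as in (\ref{rk}), and put $g^k:=\varphi_i^k-\psi^k$. By Fenchel's inequality, for all $(x,v)$ and $t$,
\begin{equation}\label{gk}
\partial_tg^k\leq F-\lambda\psi^k+L_i(x,v)-D\psi^k\cdot v+o(1)=Dg^k\cdot v+\lambda g^k+r_i^k+o(1).
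\end{equation}

Fix $N>0$ and let $\beta(z):=1-e^{-Nz}$. Then $\beta<1$, $\beta'>0$ and $z\beta'(z)\leq\beta(z)$. Multiply (\ref{gk}) by $\beta'(g^k)$, which is bounded, and integrate against $\mu_i$. Since $r_i^k\to0$ in $L^1(\mu_i)$, we find, uniformly in $t$,
\begin{align*}
\frac d{dt}\int\beta(g^k)\,d\mu_i&\leq\int\bigl[D(\beta(g^k))\cdot v+\lambda_i\beta(g^k)\bigr]d\mu_i+o(1)\\
&=\sum_jb_{ji}\int\beta(g^k)\,d\mu_j+o(1)\\
&\leq\sum_jb_{ji}\,\mu_j(TM)+o(1)=\lambda_i\,\mu_i(TM)+o(1).
\end{align*}
The two equalities are (\ref{closed}) with only the $i$th component nonzero, equal to $\beta(g^k)$ and to $1$ respectively. Integrating in time and letting $k\to\infty$, we obtain
\[
\int\beta\bigl(\bar u_i-U(\cdot,s)\bigr)d\mu_i\leq\lambda_is\,\mu_i(TM).
\]
Letting $N\to\infty$ and using (\ref{As}) proves (iii).

Finally, $\Sigma_i$ is the union of the closed sets $\{x\in\A:\ \operatorname{diam}\tA_i(x)\geq1/k\}$. None of them meets $\bigcup_s\A_i^s$, which is dense in $\A$ by (ii). So $\Sigma_i$ is meager in $\A$.\qed

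\section{Proof of Theorem \ref{T4}}\label{S5}

For $y\in\A$, we call the numbers $\partial_pH_i(y,p)$, with $i\in\{1,2\}$ and $p\in\tA_i(y)$, the velocities at $y$. Fix $u\in\cS$ and $y\in\A$. By Theorem \ref{T2}, it suffices to prove that $u$ is differentiable at $y$.

\medskip
\noindent\textbf{Step 1.} \emph{At no point of $\A$ are the velocities all positive or all negative.}
Suppose that they are all positive at $x\in\A$. By compactness of the $\tA_i$, the same holds at all points of $\A$ near $x$. Let $\zeta\geq0$ be a bump function supported in this neighborhood, with $\zeta(x)>0$. Since $\A\neq M$, there is $\psi\in C^1(M)$ with $\psi'=\zeta$ near $\A$: the mean of $\zeta$ is compensated on a closed interval disjoint from $\A$. This contradicts Lemma \ref{push}. The negative case is the same.

\medskip
\noindent\textbf{Step 2.} \emph{Suppose that some velocity at $y$ is zero}, say for the index $i$. Let $j$ be the other index. The function $h_i(x):=\min_pH_i(x,p)$ is of class $C^1$, and
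\[
h_i+b_{ij}(u_i-u_j)\leq0\quad\text{on }M,\qquad\text{with equality at }y.
\]
So $\partial u_i(y)$ contains only the minimizer of $H_i(y,\cdot)$, and $u_i$ is differentiable at $y$. The function $u_i+h_i/b_{ij}$ touches $u_j$ from below at $y$. Together with (\ref{upper}), this shows that $u_j$ is differentiable at $y$.

\medskip
\noindent\textbf{Step 3.} \emph{Suppose that no velocity at $y$ is zero.} By Step 1, both signs occur. By Lemma \ref{grad}, static curves arrive at $y$ from both sides. So $\A$ contains an open interval $I\ni y$, and we may assume that no velocity vanishes on $I$.

On $I$ we have $u=R_1u$, so $u_i$ is semiconcave. Thus it is differentiable outside a countable set, and its derivative has one-sided limits with $u_i'(x^-)\geq u_i'(x^+)$. By (\ref{single}) and closedness, both limits belong to $\tA_i(x)$. Let $\sigma_i(x)\in\{-1,1\}$ be the sign of $\partial_pH_i(x,u_i'(x))$. This function is constant on a small interval on each side of every point, and it can only jump downward. Hence it is nonincreasing on $I$.

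By Step 1, $\sigma_1+\sigma_2=0$ outside a countable set. So both signs are constant. The numbers $u_i'(y^-)$ and $u_i'(y^+)$ therefore lie on the same level of $H_i(y,\cdot)$ and on the same side of its minimizer. They are equal, and $u_i$ is differentiable at $y$.\qed

\medskip
\noindent\textit{Verification of Example \ref{ex2}.}
We use Lemma \ref{limit} with $f_i=\sqrt{2W_i}$. The zeros of each $f_i$ are among $\pm\pi/4$. For each such zero $z$, the arc $[z,\pi/2]$ has strictly smaller $f_i$-length than the complementary arc. For $i=2,3$, this follows from the symmetry of $f_i$ about its zero. For $i=1$, it follows from $f_1\leq1$ on $[-\pi/4,\pi/2]$ and $f_1\geq1$ on $[\pi/2,3\pi/2]$.

By Lemma \ref{limit}(a), for small $\eps$ all velocities at points of $\A$ in a fixed neighborhood of $\pi/2$ are positive. The system is invariant under $x\mapsto-x$ combined with the exchange of the indices $2$ and $3$. So all velocities near $-\pi/2$ are negative. Lemma \ref{push}, with an even $\psi$, gives $\pm\pi/2\notin\A$.

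By Lemma \ref{limit}(b), applied with $i=2$ and then with $i=3$, the set $\A$ contains a path from a point near $-\pi/4$ to a point near $\pi/4$. This path avoids $\pm\pi/2$, so $0\in\A$. By symmetry, $\tA_1(0)=-\tA_1(0)$. Since $f_1(0)>0$, Lemma \ref{limit}(a) shows that $0\notin\tA_1(0)$ for small $\eps$. Hence $0\in\Sigma_1$.

\appendix
\section{Single Hamilton-Jacobi equations}\label{App}

Let $H$ satisfy (H1), with Lagrangian $L$. Let $\lambda\in\R$, and let $F$ be Lipschitz on $M$. Consider
\begin{equation}\label{scalar}
\lambda\varphi+H(x,D\varphi)=F(x).
\end{equation}
Subsolutions are Lipschitz functions satisfying the inequality $\leq$ almost everywhere. The Lax-Oleinik semigroup is
\[
T_t\varphi(x):=\min_{\gamma(0)=x}\Bigl\{e^{-\lambda t}\varphi(\gamma(-t))+\int_{-t}^0e^{\lambda s}\bigl(L(\gamma,\dot\gamma)+F(\gamma)\bigr)ds\Bigr\}.
\]
The minimum is over absolutely continuous curves, and is attained by Tonelli's theorem. The next two propositions are standard, see \cite{DFIZ,Fa,NWY}. We recall the proofs because $F$ is only Lipschitz and we need uniform constants.

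\begin{proposition}\label{A1}
A bounded function $\varphi$ is a subsolution of (\ref{scalar}) if and only if, for all absolutely continuous $\gamma:[a,b]\to M$,
\begin{equation}\label{dom}
e^{\lambda b}\varphi(\gamma(b))-e^{\lambda a}\varphi(\gamma(a))\leq\int_a^be^{\lambda s}\bigl(L(\gamma,\dot\gamma)+F(\gamma)\bigr)ds.
\end{equation}
If equality holds, $\gamma$ is called calibrated by $\varphi$. In that case, for a.e.\ $s$, the covector $p=\partial_vL(\gamma,\dot\gamma)$ belongs to $\partial\varphi(\gamma)$ and satisfies $\lambda\varphi(\gamma)+H(\gamma,p)=F(\gamma)$.
\end{proposition}

\begin{proof}
Let $\varphi$ be a subsolution. For a.e.\ $s$ there is $p\in\partial\varphi(\gamma(s))$ with
\[
(\varphi\circ\gamma)'=p\cdot\dot\gamma\leq L(\gamma,\dot\gamma)+H(\gamma,p)\leq L(\gamma,\dot\gamma)+F(\gamma)-\lambda\varphi(\gamma).
\]
This gives (\ref{dom}) and the equality case. Conversely, (\ref{dom}) along unit speed geodesics shows that $\varphi$ is Lipschitz. Differentiating (\ref{dom}) at a point of differentiability, and maximizing over the velocity, gives the subsolution inequality.
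\end{proof}

\begin{proposition}\label{A2}
Let $\varphi$ be a subsolution of (\ref{scalar}), and let $U(x,t):=T_t\varphi(x)$ for $0\leq t\leq1$. The following holds with a constant $C$ depending only on $M$, $H$, and upper bounds for $|\lambda|$, $\|F-\lambda\varphi\|_\infty$ and $\|DF\|_\infty$.
\begin{itemize}
\item[(a)] Each $U(\cdot,t)$ is a subsolution, $0\leq U(\cdot,t)-\varphi\leq Ct$, the function $U$ is $C$-Lipschitz, and
\begin{equation}\label{evol}
\partial_tU+\lambda U+H(x,DU)\leq F\qquad\text{a.e.}
\end{equation}
\item[(b)] Every minimizer, and hence every calibrated curve, is of class $C^{1,1}$, with speed and acceleration at most $C$. If $U(\cdot,t)$ is differentiable at $x$ and $\gamma$ is a minimizer for $U(x,t)$, then $DU(x,t)=\partial_vL(x,\dot\gamma(0))$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Inequality (\ref{dom}) means that $\varphi\leq T_h\varphi$ for all $h\geq0$. By monotonicity and the semigroup property, $U(\cdot,t)$ has the same property, so it is a subsolution. Constant curves give $T_h\varphi-\varphi\leq Ch$. Since $T_t$ is $e^{-\lambda t}$-Lipschitz in the uniform norm, $U$ is Lipschitz in $t$. The bound in $x$ follows from $H(x,DU)\leq F-\lambda U\leq C$. Differentiating the dynamic programming inequality gives (\ref{evol}).

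(b) Along a minimizer,
\[
L(\gamma,\dot\gamma)=\frac d{ds}U(\gamma(s),t+s)+\lambda U(\gamma(s),t+s)-F(\gamma)\leq C(1+|\dot\gamma|).
\]
By superlinearity, the speed is bounded. In a chart, variations by a compactly supported $\xi$ give
\[
\Bigl|\int e^{\lambda s}\,\partial_vL(\gamma,\dot\gamma)\cdot\dot\xi\,ds\Bigr|\leq C\int|\xi|\,ds.
\]
So $\partial_vL(\gamma,\dot\gamma)$ is Lipschitz, and so is $\dot\gamma$. Finally, take the variation $\xi(s)=(1+s/h)_+\,\xi_0$ and let $h\to0$. This gives $DU(x,t)\cdot\xi_0\leq\partial_vL(x,\dot\gamma(0))\cdot\xi_0$ for all $\xi_0$, which proves the last claim.
\end{proof}

\begin{lemma}\label{A3}
Let $\gamma$ be a $C^1$ curve with speed at most $C_1$, defined on an interval of length $\tau\leq1$. Let $\xi$ be a tangent vector at one endpoint, with $|\xi|\leq\tau$. Let $\xi(s)$ be its parallel transport along $\gamma$, multiplied by the affine function equal to $1$ at that endpoint and to $0$ at the other. Then $\gamma^\pm(s):=\exp_{\gamma(s)}(\pm\xi(s))$ satisfy
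\[
\int\bigl|L(\gamma^+,\dot\gamma^+)+L(\gamma^-,\dot\gamma^-)-2L(\gamma,\dot\gamma)\bigr|ds\leq C|\xi|^2/\tau,
\]
where $C$ depends only on $M$, $L$ and $C_1$.
\end{lemma}

\begin{proof}
The quantity $L(\gamma^\pm,\dot\gamma^\pm)$ is a fixed $C^2$ function of $(\gamma,\dot\gamma,\pm\xi(s),\pm\nabla_s\xi(s))$. These arguments stay in a compact set, and $|\xi(s)|+|\nabla_s\xi(s)|\leq2|\xi|/\tau$. By Taylor's formula, the integrand is at most $C|\xi|^2/\tau^2$.
\end{proof}

The last statement is the smoothing theorem of \cite[Section 8]{FM}, applied to the graph of the Clarke gradient, which is closed and has convex fibers.

\begin{proposition}\label{A4}
Let $N$ be a smooth manifold, $\varphi:N\to\R$ locally Lipschitz, and $\eta:N\to(0,\infty)$ continuous. Let $O\subset T^*N$ be an open set containing the graph of $\partial\varphi$. Then there is $\psi\in C^\infty(N)$ such that $|\psi-\varphi|<\eta$ and the graph of $D\psi$ is contained in $O$.
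\end{proposition}

\end{document}
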